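\documentclass[reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\hook}{\lrcorner\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\spa}[1]{\mathrm{span}(#1)}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\L}{\Lambda}

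\begin{document}
\title[Cocalibrated structures on Lie algebras]{Cocalibrated structures on Lie algebras with a small nilradical or a codimension two Abelian ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freibert determined the seven-dimensional Lie algebras with a codimension one Abelian ideal which carry a cocalibrated $\G_2$-structure. We solve the same problem for Abelian ideals of codimension two. We also show that every seven-dimensional real Lie algebra whose nilradical has dimension at most four, in particular every non-solvable one, carries such a structure. Finally, we answer two questions of Freibert: on an arbitrary Lie algebra, the existence of a cocalibrated $\G_2$-structure implies that of a cocalibrated $\G_2^*$-structure, and the latter depends only on the complexification.
\end{abstract}

\maketitle

\section{Introduction}

A $\G_2$-structure $\varphi$ on a seven-manifold is \emph{cocalibrated} if the four-form $\star_\varphi\varphi$ is closed. Starting from a real-analytic structure of this kind, Hitchin's flow \cite{Hi} produces a metric with holonomy in $\mathrm{Spin}(7)$. By \cite{CLSS}, cocalibrated $\G_2^*$-structures play the same role for $\mathrm{Spin}_0(3,4)$. Every closed spin seven-manifold has a cocalibrated $\G_2$-structure \cite{CN}, but invariant ones, for which the flow becomes an ordinary differential equation, need not exist. Compact homogeneous spaces were treated in \cite{R}. We consider left-invariant structures on Lie groups, that is, structures on Lie algebras.

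Our starting point is Freibert's article \cite{F1}. Its main theorem concerns real Lie algebras $\bR\ltimes_D\bR^6$. It states that a cocalibrated $\G_2$-structure exists exactly when $D$ is conjugate to an element of $\mathfrak{sp}(6,\bR)$, and exactly when there is a cocalibrated $\G_2^*$-structure for which $\bR^6$ is non-degenerate. Since then, the existence problem for cocalibrated $\G_2$-structures has been solved for direct sums of a four- and a three-dimensional Lie algebra \cite{F2} and for nilpotent Lie algebras \cite{Ba,BFF,BGM,BP}. Further examples come from half-flat structures in dimension six \cite{FS,Ma}. In particular, \cite{FS} yields a cocalibrated $\G_2$-structure on $\h\oplus\bR$ for every non-solvable six-dimensional $\h$.

In the introduction of \cite{F1}, Freibert asks whether a Lie algebra with a cocalibrated $\G_2$-structure always has a cocalibrated $\G_2^*$-structure, and he expects a negative answer. He also asks whether the existence of the latter can always be read off from the complexification. Our first theorem, applied to $W=\{0\}$, answers both questions affirmatively.

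\begin{theorem}\label{th:split}
Let $\g$ be any seven-dimensional real Lie algebra and $W\subseteq\g$ any subspace. Consider the statements:
\begin{enumerate}
\item[(a)] $\g$ has a cocalibrated $\G_2$-structure.
\item[(b)] $\g$ has a cocalibrated $\G_2^*$-structure for which $W$ is non-degenerate.
\item[(c)] $\g_\bC$ has a cocalibrated $(\G_2)_\bC$-structure for which $W_\bC$ is non-degenerate.
\end{enumerate}
Then (a) implies (b), and (b) is equivalent to (c).
\end{theorem}

The other three theorems are arranged by the dimension of the nilradical $\nf$ of $\g$.

\begin{theorem}\label{th:four}
Every seven-dimensional real Lie algebra with $\dim\nf\le4$ has a cocalibrated $\G_2$-structure. In particular, every non-solvable seven-dimensional real Lie algebra has one.
\end{theorem}

Now let $\g$ be a seven-dimensional real Lie algebra with a five-dimensional Abelian ideal $\uf$. Then $\g$ is solvable and $\uf+[\g,\g]\subseteq\nf$. So we can choose $X,Y$ spanning a complement of $\uf$ such that
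\[
[X,Y]\in\epsilon Y+\uf\ \text{ with }\epsilon\in\{0,1\},\qquad \tr(\ad(Y)|_\uf)=0,\qquad Y\in\nf\ \text{ if }\nf\ne\uf .
\]
We call a line $\ell\subseteq\uf$ \emph{admissible} if it is an ideal of $\g$ and $\g$ acts on $\uf/\ell$ by trace-free maps. Given such a line, let $U\subseteq\uf^*$ be its annihilator and choose $\eta\in\uf^*\setminus U$. The dual action of $\g$ on $\uf^*$ defines $A,B\in\mathfrak{sl}(U)$, $a\in\bR$ and $f_1,f_2\in U$ by
\[
X.u=Au,\quad Y.u=Bu\quad(u\in U),\qquad X.\eta=a\eta+f_1,\qquad Y.\eta=f_2 .
\]
Put $c(u):=-u([X,Y]-\epsilon Y)$ and $N:=\ker(A+\epsilon)\cap\ker B\subseteq U$. The maps $A,B$ act as derivations on $E:=\L^2U$. We fix $0\neq\Omega\in\L^4U$ and define a bilinear form on $E$ by $\sigma\wedge\tau=\la\sigma,\tau\ra\Omega$. The existence problem will be reduced to the following linear system for $\omega_1,\omega_2\in E$:
\begin{equation}\label{eq:S}
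(A+a-\epsilon)\omega_2=B\omega_1,\qquad \la u\wedge f_2,\omega_1\ra-\la u\wedge f_1,\omega_2\ra=c(u)\quad\text{for all }u\in N.
\end{equation}
Three Lie algebras turn out to be exceptional. In terms of $(de^1,\ldots,de^7)$ they are
\begin{align*}
\ef_\delta&=(0,\,-e^{12},\,-e^{13}+e^{24},\,e^{25},\,e^{15},\,e^{16}+\delta e^{15},\,0),\qquad\delta\in\{0,1\},\\
\ef_2&=(0,\,0,\,e^{13},\,e^{24},\,-e^{15}-e^{25},\,-e^{16}-e^{26}+e^{15}-e^{25},\,0).
\end{align*}

\begin{theorem}\label{th:five}
Let $\g$ be a seven-dimensional real Lie algebra whose nilradical is a five-dimensional Abelian ideal $\uf$. Then $\g$ has a cocalibrated $\G_2$-structure if and only if $\g\not\cong\ef_2$ and some admissible line $\ell$ has both of the following properties:
\begin{enumerate}
\item[(i)] $c|_N=0$, or else $a\neq0$ and $\ell$ has no $\g$-invariant complement in $\uf$.
\item[(ii)] If $a\ne0$ and $B$ is invertible on $E$, then there are no $p,r\in\bR$ with $(A+pB)^2+r^2B^2=a^2\,\id$ in $\mathrm{End}(E)$.
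\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:six}
Let $\g$ be a seven-dimensional real Lie algebra with a five-dimensional Abelian ideal $\uf$ and with $\dim\nf=6$. The following statements are equivalent:
\begin{enumerate}
\item[(a)] $\g$ has a cocalibrated $\G_2$-structure, or $\g$ is isomorphic to $\ef_0$ or $\ef_1$.
\item[(b)] $\g$ has a cocalibrated $\G_2^*$-structure for which $\nf$ is non-degenerate.
\item[(c)] $\nf$ has a closed four-form of length three whose class in $H^4(\nf)$ is annihilated by $\ad(X)$.
\item[(d)] For some admissible line, \eqref{eq:S} has a solution with $\omega_2\wedge\omega_2\ne0$.
\end{enumerate}
Neither $\ef_0$ nor $\ef_1$ has a cocalibrated $\G_2$-structure.
\end{theorem}

Let us point out two consequences. Firstly, together with \cite{F1} and the known nilpotent case, Theorems \ref{th:four}--\ref{th:six} decide the existence of cocalibrated $\G_2$-structures on all Lie algebras which are non-solvable, or have an Abelian nilradical, or have an Abelian ideal of codimension at most two. A generic $\bR^2\ltimes\bR^5$ has no admissible line, so the bound in Theorem \ref{th:four} is sharp. Secondly, among the Lie algebras of Theorem \ref{th:six}, Freibert's equivalence between $\G_2$- and $\G_2^*$-structures fails for exactly two.

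Corollaries \ref{co:diag} and \ref{co:six} express the criteria through weights and matrices. If $N\ne\{0\}$, condition (d) also depends on $c$, and we do not tabulate this dependence. Nor do we classify all cocalibrated $\G_2^*$-structures in codimension two.

As in \cite{F1}, we work with the four-form throughout. Section \ref{sec:pre} collects the preliminaries. Section \ref{sec:orbits} gives criteria for a four-form to be a Hodge dual, two of which rest on the rescaling argument of \cite{F2}. In Section \ref{sec:class} we first prove Theorems \ref{th:split} and \ref{th:four}. We then reduce the codimension two problem to finding a solution of \eqref{eq:S} which spans a definite plane in $E$, and decide when there is one. The proofs use neither lists of seven-dimensional Lie algebras nor computer calculations.

\section{Preliminaries}\label{sec:pre}

In sums, $(i,j,k)$ and $(l,m,n)$ run over the cyclic permutations of $(1,2,3)$. The annihilator of a subspace $W$ is denoted by $W^0$.

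\subsection{Definite and split four-forms}
Let $V$ be a seven-dimensional real vector space. We call $\Psi\in\L^4V^*$ \emph{definite} if $\Psi$ or $-\Psi$ is the Hodge dual of a $\G_2$-structure, that is, if $\pm\Psi$ is given in some basis by
\begin{equation}\label{eq:psi}
\psi_0=e^{1234}+e^{56}\wedge(e^{12}+e^{34})+e^{57}\wedge(e^{14}+e^{23})+e^{67}\wedge(e^{13}-e^{24}).
\end{equation}
We call $\Psi$ \emph{split} if $\Psi$ or $-\Psi$ is the Hodge dual of a $\G_2^*$-structure. So a Lie algebra has a cocalibrated $\G_2$- or $\G_2^*$-structure exactly when it has a closed definite or a closed split four-form, respectively.

Fix a volume form, write $\Psi=Z\hook\vol$ with $Z\in\L^3V$, and define a symmetric bilinear form on $V^*$ by
\[
b_\Psi(\alpha,\beta):=\vol\big((\alpha\hook Z)\wedge(\beta\hook Z)\wedge Z\big).
\]
We use the following standard facts on stable forms, see \cite{Br,Hi,CLSS}. The form $\Psi$ is definite if and only if $b_\Psi$ is definite, and split if and only if $b_\Psi$ is non-degenerate and indefinite. Both conditions are open. Over $\bC$, $\Psi$ is the Hodge dual of a $(\G_2)_\bC$-structure if and only if $b_\Psi$ is non-degenerate. In all three cases $b_\Psi$ is a multiple of the metric induced on $V^*$. Hence $W\subseteq V$ is non-degenerate if and only if $b_\Psi|_{W^0}$ is.

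The \emph{length} of a form is the least number of decomposable forms with that sum. A four-form in six dimensions has length three exactly when its dual bivector is non-degenerate \cite[Section 3]{F1}. For $\alpha\neq0$, the bivector dual to $\Psi|_{\ker\alpha}$ is a non-zero multiple of $\alpha\hook Z$, and
\begin{equation}\label{eq:cube}
\alpha\hook\big((\alpha\hook Z)^2\wedge Z\big)=(\alpha\hook Z)^3 .
\end{equation}
So, as in \cite{F1}, $\Psi|_{\ker\alpha}$ has length three if and only if $b_\Psi(\alpha,\alpha)\ne0$.

\subsection{Quadratic forms and commuting matrices}
For a four-dimensional real vector space $U$, the form $\la\cdot,\cdot\ra$ on $E=\L^2U$ has signature $(3,3)$. Its null vectors are the decomposable elements. The Lie algebra $\mathfrak{sl}(U)$ acts by skew maps, and $\mathrm{SL}(U)$ maps onto $\mathrm{SO}_0(E)$. We call a pair or triple in $E$ \emph{definite} if its Gram matrix is positive or negative definite. For a pair this means that the Gram determinant is positive.

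We twice use the following case of the separation theorem for convex sets. If a linear space of quadratic forms on $\bR^n$ contains no positive definite form, then it is annihilated by a non-zero positive semidefinite element of $S^2\bR^n$.

\begin{lemma}\label{le:comm}
Every linear functional on a commutative unital subalgebra $\cA\subseteq\mathrm{End}(\bR^3)$ has the form $M\mapsto w(Mv)$ with $v\in\bR^3$ and $w\in(\bR^3)^*$.
\end{lemma}
\begin{proof}
It suffices to find, for $\cA$ or for its transpose, a vector $v$ such that $M\mapsto Mv$ is injective. Such a vector exists for any algebra generated by a single matrix. In dimensions one and two every commutative unital matrix algebra is of this kind, so $v$ exists if $\bR^3$ is a direct sum of proper submodules. Otherwise $\cA=\bR\,\id\oplus\mathcal N$, where $\mathcal N$ consists of nilpotent matrices. If one of them has rank two, it generates $\cA$. If not, $\mathcal N$ is a linear space of matrices of rank at most one. After transposing if necessary, its non-zero elements all have the same kernel, and we take $v$ outside this kernel.
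\end{proof}

\subsection{Solvable Lie algebras and codimension two Abelian ideals}\label{sub:Lie}
Let $\g$ be solvable. An element $x$ lies in $\nf$ if and only if $\ad(x)$ is nilpotent, and this can be tested on $\nf/[\nf,\nf]$. Consequently,
\begin{equation}\label{eq:span}
\text{the weights of the Abelian Lie algebra $\g/\nf$ on $(\nf/[\nf,\nf])_\bC$ span $(\g/\nf)_\bC^*$.}
\end{equation}

Now let $\uf,X,Y,\ell$ be as in the introduction. Let $\alpha,\beta\in\uf^0$ be dual to $X,Y$ and identify $\uf^*$ with $\spa{X,Y}^0$. Extend $c$ to $\uf^*$ by its defining formula, so that $c\in\uf$. Then
\begin{equation}\label{eq:d}
d\alpha=0,\qquad d\beta=-\epsilon\,\alpha\wedge\beta,\qquad d\rho=\alpha\wedge X.\rho+\beta\wedge Y.\rho+\alpha\wedge\beta\wedge(c\hook\rho)\quad\text{for }\rho\in\L^*\uf^*.
\end{equation}
The Jacobi identity puts no condition on $c$ and amounts to
\begin{equation}\label{eq:Jacobi}
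AB=B(A+\epsilon),\qquad (A-a-\epsilon)f_2=Bf_1 .
\end{equation}
The number $a=-\tr(\ad(X)|_\uf)$ does not depend on $\ell$, and $U$ contains $(X-a).\uf^*+Y.\uf^*$. If this sum is four-dimensional, then $\ell$ is therefore the only admissible line.

\section{Criteria for orbits of four-forms}\label{sec:orbits}

Throughout this section, $V$ is a seven-dimensional real vector space.

\begin{lemma}\label{le:line}
If $\Psi\in\L^4V^*$ is definite and $0\ne\Phi\in\L^4V^*$ is decomposable, then $\Psi+t\Phi$ is split for some $t\in\bR$.
\end{lemma}
\begin{proof}
The trivector of $\Psi+t\Phi$ is $Z_t=Z+tS$ with $S=v_1\wedge v_2\wedge v_3\neq0$. Since $(\alpha\hook S)^2=0$ for all $\alpha$, equation \eqref{eq:cube} shows that $b_{\Psi+t\Phi}=b_\Psi+tb'$ is affine in $t$. It also shows that $b'(\alpha,\alpha)=0$ whenever $\alpha$ annihilates $v_1,v_2,v_3$.

Suppose $b'=0$. Then all $Z_t$, regarded as three-forms on $V^*$, are $\G_2$-structures inducing the same metric. They all have norm $\sqrt7$ in this metric, which is impossible along an affine line. Hence $b'(\beta,\beta)\ne0$ for some $\beta$, and $b_\Psi+tb'$ is indefinite for all $t$ in a half-line. It is degenerate for only finitely many $t$.
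\end{proof}

The next lemma is a version of \cite[Proposition 3.1]{F2}.

\begin{lemma}\label{le:43}
Let $V^*=Q\oplus U$ with $\dim U=4$, and let $0\ne\Omega\in\L^4U$. Let $\nu_1,\nu_2,\nu_3$ be a basis of $\L^2Q$, let $(\omega_1,\omega_2,\omega_3)$ be a definite triple in $\L^2U$, and let $\Phi\in Q\wedge\L^3U+\L^4U$. Then $\sum\nu_i\wedge\omega_i+\Phi+t\Omega$ is definite for some $t\in\bR$.
\end{lemma}
\begin{proof}
In a suitable basis of $U$, the $\omega_i$ span the same space as the three two-forms in brackets in \eqref{eq:psi}. Every basis of $\L^2Q$ has the form $\pm(e^{56},e^{57},e^{67})$. So $\sum\nu_i\wedge\omega_i+t_0\Omega=\pm\psi_0$ for some $t_0$. Put $t=t_0\delta^{-2}$, rescale $Q$ by $\delta^{-1}$ and multiply the form by $\delta^2$. The result tends to $\pm\psi_0$ as $\delta\to0$.
\end{proof}

\begin{lemma}\label{le:331}
Let $\alpha^1,\alpha^2,\alpha^3,x^1,x^2,x^3,\eta$ be a basis of $V^*$ and let $S,R$ be real $3\times3$ matrices with $S+S^T$ definite. Then, for some $t\in\bR$, the following form is definite:
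\[
\sum\alpha^i\wedge x^{jk}\wedge\eta+\sum S_{il}\,\alpha^{jk}\wedge x^{mn}+\sum R_{il}\,\alpha^{jk}\wedge x^l\wedge\eta+t\,\alpha^{123}\wedge\eta .
\]
\end{lemma}
\begin{proof}
Put $t=-\delta^{-2}$, rescale the $\alpha^i$ and $\eta$ by $\delta$ and divide by $\delta^2$. As $\delta\to0$ we obtain
\[
\mathrm{Im}(z^{123})\wedge\eta+\sum S_{il}\,\alpha^{jk}\wedge x^{mn},\qquad z^r:=x^r+\sqrt{-1}\,\alpha^r,
\]
and it suffices to show that this form is definite. Replacing $\eta$ by $\eta+\sum t_l\alpha^l$ adds an arbitrary skew-symmetric matrix to $S$, so we may assume that $S$ is symmetric. The simultaneous action of $\mathrm{SL}(3,\bR)$ on the $x^i$ and the $\alpha^i$ preserves $z^{123}$ and turns $S$ into $s\cdot\id$ with $s\neq0$. The form is then $-s\psi_0$ in the basis $e^{2r-1}=x^r$, $e^{2r}=\alpha^r$, $e^7=-\eta/s$.
\end{proof}

\begin{lemma}\label{le:25}
Let $V^*=\spa{\alpha,\beta,\eta}\oplus U$ with $\dim U=4$. Fix $0\ne\Omega\in\L^4U$, $\omega_1,\omega_2\in\L^2U$ and $\gamma_1,\gamma_2\in\L^3U$. For $\sigma\in\L^2(U\oplus\bR\eta)$ put
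\begin{equation}\label{eq:Psi}
\Psi=\Omega+(\alpha\wedge\omega_1+\beta\wedge\omega_2)\wedge\eta+\alpha\wedge\gamma_1+\beta\wedge\gamma_2+\alpha\wedge\beta\wedge\sigma .
\end{equation}
\begin{enumerate}
\item[(a)] For $(p,q)\ne0$, the restriction of $\Psi$ to $\ker(q\alpha-p\beta)$ has length three if and only if $p\omega_1+q\omega_2$ is non-null.
\item[(b)] $\Psi$ is definite for some $\sigma$ if and only if $(\omega_1,\omega_2)$ is definite.
\item[(c)] If $(\omega_1,\omega_2)$ has negative Gram determinant, then $\Psi$ is split for some $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
A substitution $u\mapsto u+\lambda_1(u)\alpha+\lambda_2(u)\beta$ on $U$ removes $\gamma_1,\gamma_2$ and translates $\sigma$ by a fixed two-form. So assume $\gamma_1=\gamma_2=0$. The restriction in (a) is then $\Omega+\theta\wedge\eta\wedge(p\omega_1+q\omega_2)$, where $\alpha,\beta$ restrict to $p\theta,q\theta$. This gives (a), and (a) gives the necessity in (b).

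Conversely, let $(\omega_1,\omega_2)$ be definite. Passing to $-\Psi$ changes the sign of $\la\cdot,\cdot\ra$. After doing so if necessary, and after a linear change of $\alpha,\beta$, we have $\la\omega_r,\omega_s\ra=2\delta_{rs}$. Then $U$ has a basis with $\Omega=e^{1234}$, $\omega_1=e^{14}+e^{23}$ and $\omega_2=e^{13}-e^{24}$. For $\sigma=e^{12}+e^{34}$ we obtain \eqref{eq:psi}.

In (c), the same normalisation over $\bC$ shows that the polynomial $\sigma\mapsto\det b_\Psi$ is non-zero. So $b_\Psi$ is non-degenerate for some real $\sigma$, and it is indefinite by (b).
\end{proof}

\section{Classification}\label{sec:class}

\subsection{Split and complex structures}

\begin{proof}[Proof of Theorem \ref{th:split}]
We first show that $\g$ has a non-zero closed decomposable four-form. If $\g$ is not solvable, it contains a three-dimensional simple subalgebra $\s$. As $\s$ acts on $\g/\s$ by trace-free maps, a generator of $\L^4\s^0$ is closed. If $\g$ is solvable, Lie's theorem gives an ideal of dimension three or two. In the first case we pull back a volume form of the quotient. In the second case, $d\colon\L^4\to\L^5$ has a non-trivial kernel on the five-dimensional quotient, and all four-forms in five dimensions are decomposable.

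Let $\mathcal Z$ be the space of closed four-forms on $\g$. Consider the real polynomial $P(\Psi)=\det(b_\Psi)\det(b_\Psi|_{W^0})$ on $\mathcal Z$. Statement (c) says that $P$ does not vanish identically on $\mathcal Z_\bC$, which means $P\ne0$. Both (a) and (b) imply this. Conversely, if $P\ne0$, then $\mathcal Z$ contains a definite or a split form. By Lemma \ref{le:line} and the first paragraph, it contains a split form in either case. The split forms are then a non-empty open subset of $\mathcal Z$, so $P$ is non-zero at one of them. This is (b).
\end{proof}

\subsection{Nilradicals of dimension at most four}
Let $\g$ be solvable with $\dim\nf\le4$. By \eqref{eq:span} we have $3\le\dim\g/\nf\le\dim\nf/[\nf,\nf]$ and $\dim\nf=4$. So $\nf$ is $\bR^4$ or $\h_3\oplus\bR$, where $\h_3$ is the Heisenberg algebra. Theorem \ref{th:four} therefore follows from the next three propositions, in which $\g$ is real and seven-dimensional.

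\begin{proposition}
If $\g$ is not solvable, it has a closed definite four-form.
\end{proposition}
\begin{proof}
Let $\s$ be a three-dimensional simple subalgebra and $\mathfrak m$ an $\s$-invariant complement. Put $Q=\mathfrak m^0\cong\s^*$, $U=\s^0$ and $E=\L^2U$. A generator $\Omega$ of $\L^4U$ is closed. For $\chi\in Q\wedge E$ we have $d\chi\equiv d_\s\chi$ modulo $Q\wedge\L^3U+\L^4U$, where $d_\s$ is the differential of $\s$ with coefficients in $E$.

Write $\mathrm i=\sqrt{-1}$. Both $\mathfrak{so}(3)$ and $\mathfrak{sl}(2,\bR)$ have a basis with $[X_3,X_1+\mathrm iX_2]=\mathrm i(X_1+\mathrm iX_2)$. The element $X_3$ acts on $U$ semisimply with imaginary eigenvalues. So $U_\bC$ has a basis $z_1,\bar z_1,z_2,\bar z_2$ with $X_3z_r=\mathrm in_rz_r$ and $n_r\ge0$. The equations
\[
\omega_1-\mathrm i\omega_2=z_1\wedge z_2,\qquad \omega_3=\tfrac{\mathrm i}2(z_1\wedge\bar z_1+z_2\wedge\bar z_2)
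\]
define a definite triple in $E$ with $X_3\omega_3=0$. Since $n_1+n_2$ is the largest eigenvalue of $-\mathrm iX_3$ on $E_\bC$, the raising operator $X_1+\mathrm iX_2$ annihilates $z_1\wedge z_2$. Taking real parts gives $X_1\omega_1+X_2\omega_2=0$.

Thus $\sum X_i\omega_i=0$. In the dual basis $\alpha^i$ of $Q$, this says that $\sum\alpha^{jk}\wedge\omega_i$ is $d_\s$-closed. By Whitehead's lemma $H^2(\s,E)=0$, so this form equals $d_\s\chi$ for some $\chi$. By Lemma \ref{le:43}, the closed form $d\chi+t\Omega$ is definite for some $t$.
\end{proof}

\begin{proposition}
If $\g$ is solvable with $\nf\cong\h_3\oplus\bR$, it has a closed definite four-form.
\end{proposition}
\begin{proof}
By \eqref{eq:span}, the weights on $\nf^*$ are $\lambda_1,\lambda_2,\lambda_1+\lambda_2,\lambda_3$ for a basis $\lambda_1,\lambda_2,\lambda_3$ of $\nf^0_\bC$. They are distinct and non-zero. So for generic $x$, the generalised kernel of $\ad(x)$ is an Abelian complement of $\nf$ which acts diagonalisably over $\bC$. This gives structure equations
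\[
d\lambda_r=0,\quad dz^1=\lambda_1\wedge z^1,\quad dz^2=\lambda_2\wedge z^2,\quad dz^3=(\lambda_1+\lambda_2)\wedge z^3+\nu,\quad dw=\lambda_3\wedge w .
\]
Here $\lambda_3,z^3,w,\nu$ are real and $0\ne\nu\in\bC z^{12}$. The pairs $(\lambda_1,z^1)$ and $(\lambda_2,z^2)$ are either real or conjugate to each other. Let $Q$ and $U$ be the spaces of real elements of $\spa{z^1,z^2,z^3}$ and $\spa{\lambda_1,\lambda_2,\lambda_3,w}$. A generator of $\L^4U$ is closed.

Put $\theta_1=2\lambda_1+\lambda_2$, $\theta_2=\lambda_1+2\lambda_2$, $\theta_3=\lambda_3$ and
\[
\omega_r=\theta_r\wedge\xi_r+(\theta_r+\theta_3)\wedge w\qquad(r=1,2)
\]
with $\xi_r\in\nf^0_\bC$. Then $d(z^{r3})=\theta_r\wedge z^{r3}$ and $d\omega_r=-\theta_r\wedge\omega_r$. So $\Xi=z^{13}\wedge\omega_1+z^{23}\wedge\omega_2$ is closed.

In the real case take $\xi_1=\theta_2+\theta_3$ and $\xi_2=-\theta_1-\theta_3$. Then $\omega_1^2=\omega_2^2\ne0$ and $\omega_1\wedge\omega_2=0$, so $(\omega_1,\omega_2)$ is definite. In the conjugate case take $\xi_1=-\xi_2=\sqrt{-1}\,\theta_3$. Then $\omega_2=\bar\omega_1$, $\omega_1^2=0$ and $\omega_1\wedge\bar\omega_1\ne0$, so $\Xi$ is real and $(\mathrm{Re}\,\omega_1,\mathrm{Im}\,\omega_1)$ is definite. In both cases, complete the pair to a definite triple by some $\omega_3\in\L^2U$. Since $d(z^3\wedge\omega_3)\equiv\nu\wedge\omega_3$ modulo $Q\wedge\L^3U$, Lemma \ref{le:43} applies to $\Xi+d(z^3\wedge\omega_3)$.
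\end{proof}

\begin{proposition}
If $\g$ is solvable with $\nf\cong\bR^4$, it has a closed definite four-form.
\end{proposition}
\begin{proof}
\emph{First step: the set-up.} We regard $\qf=\g/\nf$ as a three-dimensional space of commuting endomorphisms of $\nf$. It contains no non-zero nilpotent element. Put $\hat X=X-\tr(X)\id$, so that $X=\hat X-\frac13\tr(\hat X)\id$. Then $H=\{\hat X\mid X\in\qf\}$ is also three-dimensional and without non-zero nilpotent elements. In particular it has at least three distinct weights. So $\nf$ is a direct sum of modules $\bR$, $\bC$ and at most one $\bR[t]/(t^2)$, on which $H$ acts by multiplications. We identify $\nf$ with the product $\cA$ of these algebras. Then $H$ is a hyperplane in $\cA$. Every subalgebra of $\cA$ contained in $H$ is a product of fields, and so has a unit of its own.

Define an injective linear map $\rho\colon\qf\to\cA$ by
\[
\rho(X)=\begin{cases}\hat X&\text{if $H$ is not an ideal of $\cA$,}\\ \hat X+\tr(\hat X)(1-e)&\text{if $H$ is an ideal with unit $e$.}\end{cases}
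\]
In both cases $\hat X\rho(Y)=\hat X\hat Y$ is symmetric in $X,Y\in\qf$. For a basis $X_1,X_2,X_3$ of $\qf$ with dual basis $\alpha^i$, put $v_i=\rho(X_i)$. Extend the $v_i$ to a basis of $\nf$, with dual basis $x^1,x^2,x^3,\eta$, and put $\vol=x^{123}\wedge\eta$.

A complement of $\nf$ gives $\L^*\g^*=\L^*\qf^*\otimes\L^*\nf^*$ a bigrading. We have $d=d_1+d_2$, where $d_1=\sum\alpha^i\wedge X_i$ has bidegree $(1,0)$ and $d_2$ has bidegree $(2,-1)$. Note that $X.(v\hook\vol)=(\hat Xv)\hook\vol$. We claim that
\[
\Phi:=\sum\alpha^i\wedge(v_i\hook\vol)=\sum\alpha^i\wedge x^{jk}\wedge\eta
\]
becomes closed after adding a $(2,2)$-form $\Theta_0$. If $H$ is not an ideal, then $\Phi=d_1(1\hook\vol)$, and we take $\Theta_0=d_2(1\hook\vol)$. If $H$ is an ideal, its weights are $y_1,y_2,y_3,0$ with $y_1,y_2,y_3$ independent. The weights of $\qf$ are obtained by subtracting $\frac13(y_1+y_2+y_3)$, so none of them is zero. As in the preceding proof, $\nf$ then has an Abelian complement. For this complement $d_2=0$, and $d_1\Phi=0$ by the symmetry of $\hat X\rho(Y)$.

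All $(3,1)$-forms are closed. A form $\Theta=\sum\alpha^{jk}\wedge\Theta_i$ with $\Theta_i\in\L^2\nf^*$ is closed if and only if $\sum X_i.\Theta_i=0$. Suppose that for some closed $\Theta$ the quadratic form $X\wedge Y\mapsto\Theta(X,Y,\rho X,\rho Y)$ on $\L^2\qf$ is definite. Then Lemma \ref{le:331} applies to $\Phi+\Theta_0+s\Theta$ for large $s$, and we are done.

\emph{Second step: the dual problem.} Assume that there is no such $\Theta$. By the separation theorem, we can choose the basis $X_i$ and $h\in\{(1,0,0),(1,1,0),(1,1,1)\}$ such that $\sum h_i\Theta_i(v_j,v_k)=0$ whenever $\sum X_i.\Theta_i=0$. Hence there is $\tau\in\L^2\nf$ with
\begin{equation}\label{eq:tau}
X_i\tau=h_i\,v_j\wedge v_k\qquad\text{for all cyclic }(i,j,k).
\end{equation}
Consider the symmetric matrix $C_{rs}=\eta(X_rv_s)=\eta(\hat X_r\hat X_s)$. Contracting $X_jX_i\tau=X_iX_j\tau$ with $\eta$ gives
\[
h_iC_{jk}=0,\qquad h_iC_{jj}+h_jC_{ii}=0 .
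\]
So $C$ is singular for each of the three values of $h$, and $C=0$ if $h=(1,1,1)$. If $H$ is an ideal, then $\eta|_H$ is a non-zero multiple of the trace. Then $C$ is a multiple of the trace form of $H$, which is non-degenerate. Thus $H$ is not an ideal, and $v_i=\hat X_i$.

We use the following observation. Suppose that $X\in\qf$ annihilates $\L^2\Pi$ for a plane $\Pi\subseteq\cA$. Then $\hat X$ preserves $\Pi$ and $\tr(\hat X|_\Pi)=\frac23\tr(\hat X)$. If moreover $\hat X$ is a non-zero idempotent, it therefore has rank three and is the identity on $\Pi$.

Let $h=(1,0,0)$. Then $X_2$ and $X_3$ annihilate $\tau$, hence also $X_1\tau=v_2\wedge v_3$. So $\Pi=\spa{v_2,v_3}$ is a subalgebra. By the observation, its unit $e$ is its only non-zero idempotent, and $\dim e\cA=3$. Thus $\Pi\cong\bC$, and $e\cA$ is a complex vector space of odd real dimension, which is absurd.

Let $h=(1,1,0)$. Then $X_3$ annihilates $v_2\wedge v_3$ and $v_3\wedge v_1$. Multiplication by $v_3$ preserves both planes, so $v_3^2\in\bR v_3$ and $v_3$ is a multiple of an idempotent $e$. By the observation, $e$ has rank three and is the identity on $H$. So $H=e\cA$ is an ideal, a contradiction.

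Let $h=(1,1,1)$. Then $C=0$, so $H$ is a subalgebra. Its unit $e$ satisfies $H\subsetneq e\cA$, so $e=1$. Hence $\id\in\qf$, and \eqref{eq:tau} gives $\tau\in\L^2H$. Define $\phi\in H^*$ by $\tau\wedge z=\phi(z)\,v_1\wedge v_2\wedge v_3$. Applying $X\in\qf$ to this identity and writing $y=\hat X$, we obtain
\[
(y,z)=-w(y)\phi(z)-\phi(yz),\qquad w(y):=\tfrac23\tr(y)-\tr(y|_H),
\]
where $(\cdot,\cdot)$ is the scalar product on $H$ with orthonormal basis $v_1,v_2,v_3$. As $w(1)=-\frac13\ne0$, symmetry forces $\phi=\lambda w$ with $\lambda\in\bR$. Hence $(1,1)=\frac29\lambda$. On the other hand, $H$ acts on the line $\cA/H$ through one of its factors $\bR$. The unit $y$ of this factor has $\tr(y|_H)=1$ and $\tr(y)=2$. So $w(y)=\frac13$ and $(y,y)=-\frac49\lambda$. This contradicts the positivity of $(\cdot,\cdot)$.
\end{proof}

\subsection{First reduction of the codimension two problem}
From now on $\g$ has a five-dimensional Abelian ideal $\uf$, and we use the notation of the introduction and of Subsection \ref{sub:Lie}. The next proposition is the codimension two counterpart of the first reduction in \cite{F1}. For nilpotent Lie algebras, the condition $\Psi|_\uf\ne0$ appears as an obstruction in \cite{BGM}.

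\begin{proposition}\label{pr:red}
Every closed four-form with non-zero restriction to $\uf$ is a multiple of a form \eqref{eq:Psi}, where $U$ belongs to an admissible line and $(\omega_1,\omega_2)$ solves \eqref{eq:S}. Conversely, for every solution of \eqref{eq:S} there are $\gamma_1,\gamma_2$ such that \eqref{eq:Psi} is closed for all $\sigma$.

In particular, $\g$ has a cocalibrated $\G_2$-structure if and only if \eqref{eq:S} has a definite solution for some admissible line.
\end{proposition}
\begin{proof}
Let $\Psi$ be closed. Exact forms restrict to zero on $\uf$, so $\Psi|_\uf$ is $\g$-invariant by Cartan's formula. If $\Psi|_\uf\neq0$, its kernel is therefore an admissible line, and a multiple of $\Psi$ has the shape \eqref{eq:Psi}. For any form of this shape, \eqref{eq:d} gives
\[
d\Psi=\alpha\wedge\beta\wedge\Big(\big((A+a-\epsilon)\omega_2-B\omega_1\big)\wedge\eta+c\hook\Omega+\omega_2\wedge f_1-\omega_1\wedge f_2+(A-\epsilon)\gamma_2-B\gamma_1\Big).
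\]
The coefficient of $\eta$ yields the first equation in \eqref{eq:S}. Under the wedge pairing of $U$ with $\L^3U$, the annihilator of $(A-\epsilon)\L^3U+B\L^3U$ is $N$. So the other terms can be made to cancel by a choice of $\gamma_1,\gamma_2$ exactly when the second equation in \eqref{eq:S} holds.

A four-form in six dimensions which vanishes on a hyperplane is divisible by a one-form, and so has length at most two. Hence
\begin{equation}\label{eq:nonzero}
\Psi|_\uf\ne0\quad\text{whenever $\Psi|_{\ker\alpha}$ has length three.}
\end{equation}
This applies to every definite $\Psi$, and the last assertion follows from Lemma \ref{le:25}(b).
\end{proof}

Put $K:=\ker(B|_E)=(BE)^\perp$ and $K':=K\cap(N\wedge f_2)^\perp$. By \eqref{eq:Jacobi} and the skewness of $A$ and $B$, the homogeneous system belonging to \eqref{eq:S} has the solutions
\begin{equation}\label{eq:hom}
\big((A+a)\tau,\,B\tau\big)\quad(\tau\in E)\qquad\text{and}\qquad(k,0)\quad(k\in K').
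\end{equation}
If $f_2\in BU$, then $N\wedge f_2\subseteq BE$ and so $K'=K$. We call a subspace of $E$ \emph{isotropic} if all its vectors are null.

\begin{lemma}\label{le:dev}
Assume that \eqref{eq:S} is solvable. Then it has a definite solution in each of the following cases. In (a) and (b), $(\omega_1,\omega_2)$ denotes a solution of \eqref{eq:S} or of the homogeneous system.
\begin{enumerate}
\item[(a)] $(k,\omega_2)$ is definite for some $k\in K'$.
\item[(b)] $\omega_2$ is non-null and orthogonal to a null vector $k\in K'$ with $Ak\ne ak$.
\item[(c)] $BE$ is not isotropic, and $K'$ contains a null vector $k$ with $Ak\neq ak$.
\item[(d)] $K'=K$, and neither $K$ nor $BE$ is isotropic.
\end{enumerate}
\end{lemma}
\begin{proof}
A definite solution of the homogeneous system suffices, since we may add a large multiple of it to any solution. In case (a), $(\omega_1+tk,\omega_2)$ is definite for large $t$.

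In case (b) we have $\la k,(A+a)\tau\ra=-\la(A-a)k,\tau\ra$ and $\la k,B\tau\ra=0$. By adding a small solution of the first kind in \eqref{eq:hom}, we may thus assume $\la k,\omega_1\ra\ne0$. The Gram determinant of $(\omega_1+tk,\omega_2)$ is then affine in $t$ with slope $2\la k,\omega_1\ra\la\omega_2,\omega_2\ra\ne0$, so it takes positive values. Case (c) is case (b) with $\omega_2=B\tau$.

In case (d), $K$ and $BE$ have dimensions two and four in some order, because a skew map has even rank. The four-dimensional space contains vectors of both signs, and the other one contains a non-null vector. So there are $k\in K$ and $B\tau$ of the same sign. They are orthogonal, and (a) applies.
\end{proof}

\subsection{Second reduction of the codimension two problem}
It remains to decide when \eqref{eq:S} has a definite solution.

\begin{proof}[Proof of Theorem \ref{th:five}]
Here $\epsilon=0$ and $\qf=\g/\uf$ is Abelian. Fix an admissible line $\ell$ and put $\kappa=a\alpha\in\qf^*$. The four weights of $U$ have sum zero, and by \eqref{eq:span} they span $\qf^*_\bC$ together with $\kappa$. We identify the Gram matrix of a pair with the quadratic form $pX+qY\mapsto\la p\omega_1+q\omega_2,p\omega_1+q\omega_2\ra$ on $\qf$. For the first solution in \eqref{eq:hom} this form is
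\[
Q_\tau(Z)=\la(\kappa(Z)^2-Z^2)\tau,\tau\ra,
\]
where $Z\in\qf$ acts on $E$.

Choose $\eta$ in the generalised weight space of $\kappa$. Then $f_1,f_2$ lie in that space as well. If $\ell$ has an invariant complement, we let $\eta$ vanish on it, so that $f_1=f_2=0$. Otherwise $(f_1,f_2)\ne0$. Call $\ell$ \emph{resonant} if $a\ne0$, $N\ne\{0\}$ and $\ell$ has no invariant complement.

Suppose first that $\ell$ is not resonant. Then $N\wedge f_1=N\wedge f_2=\{0\}$. This is clear unless $a=0$ and $N\neq\{0\}$. In that case $0$ is a simple weight of $U$, since otherwise the weights would span at most a line, and so $f_1,f_2$ lie in the line $N$. Consequently $K'=K$, and \eqref{eq:S} is solvable if and only if $c|_N=0$. For non-resonant $\ell$ this is equivalent to (i). We assume it in the first two steps.

\emph{First step: $\ell$ is not resonant, and $a=0$ or $K\ne\{0\}$.} We show that a definite solution exists. If $a=0$, we are free to choose the direction of $Y$ in $\qf$. The Pfaffian of $pA+qB$ on $E$ is a real cubic form in $(p,q)$, so we may assume $K\ne\{0\}$ in this case too. As $Y\notin\nf$, the map $B$ is nilpotent neither on $U$ nor on $E$. So $B^2\neq0$ on $E$, and $BE$ is not isotropic.

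By Lemma \ref{le:dev}(c) and (d), we are done unless $K$ is isotropic and $A|_K=a\,\id$. In that case $\kappa$ is a weight of $E$, and hence so is $-\kappa$. A weight vector for $-\kappa$ lies in $K$, which gives $a=0$. The generalised weight space of $0$ in $E$ is non-degenerate and contains the isotropic space $K$, where $\dim K\geq2$. So it has dimension at least four. The weights of $E$, and with them those of $U$, then span at most a line, a contradiction.

\emph{Second step: $\ell$ is not resonant, $a\ne0$ and $K=\{0\}$.} Now the solutions are exactly the pairs $((A+a)\tau,B\tau)$. If (ii) fails, then $Q_\tau(X+pY)+r^2Q_\tau(Y)=0$ for all $\tau$, and no solution is definite.

Conversely, assume that no $Q_\tau$ is definite. Suppose that $E$ has a weight $\sqrt{-1}\,\nu$ with $\nu\in\qf^*$. Then $\nu(Y)\ne0$, so $\kappa^2+\nu^2$ is positive definite. There is $0\ne k\in E$ with $Z^2k=-\nu(Z)^2k$ for all $Z$, and
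\[
Q_{\tau+tk}=Q_\tau+\big(2t\la\tau,k\ra+t^2\la k,k\ra\big)(\kappa^2+\nu^2)
\]
is definite if $\la\tau,k\ra\ne0$ and $t$ is large. So all weights of $E$ have non-zero real part.

Sorting the weights by the sign of their real part at a generic element of $\qf$, we write $E=E_+\oplus E_-$ with invariant isotropic subspaces $E_\pm$. They are three-dimensional and dual to each other. For $v\in E_+$ and $w\in E_-$ we have $Q_{v+w}(Z)=2\la(\kappa(Z)^2-Z^2)v,w\ra$. By Lemma \ref{le:comm}, the $Q_\tau$ therefore form a linear space. The separation theorem gives a positive semidefinite matrix $h\ne0$ such that the symmetric endomorphism
\[
h_{11}(a^2-A^2)-2h_{12}AB-h_{22}B^2
\]
of $E$ has vanishing quadratic form, and so is zero. As $B$ is invertible, $h_{11}\ne0$, and we may take $h_{11}=1$. Then (ii) fails with $p=h_{12}$ and $r^2=h_{22}-p^2$.

\emph{Third step: $\ell$ is resonant.} The weights of $U$ are $0$, $\kappa$ and $\mu_\pm=-\frac\kappa2\pm\nu$, where $\nu$ is real or purely imaginary and independent of $\kappa$. Let $u_0,u_\kappa,u_\pm$ be weight vectors, the first two real. Then $N=\bR u_0$, $f_1=\theta_0(X)u_\kappa$ and $f_2=\theta_0(Y)u_\kappa$ for some $0\ne\theta_0\in\qf^*$. Property (i) holds by resonance, and (ii) holds because $B(u_0\wedge u_\kappa)=0$.

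Let $k_+=u_0\wedge u_\kappa$, and let $k_-$ be the multiple of $u_+\wedge u_-$ with $\la k_+,k_-\ra=1$. These null vectors have the weights $\pm\kappa$. Their orthogonal complement $E'$ has the weights $\pm\mu_+,\pm\mu_-$, and $B$ is invertible on it. So the solutions of \eqref{eq:S} are
\[
\omega_1=\theta(X)k_-+ta\,k_++(A+a)\tau,\qquad\omega_2=\theta(Y)k_-+B\tau,
\]
where $t\in\bR$, $\tau\in E'$, and $\theta\in\qf^*$ lies on the affine line
\begin{equation}\label{eq:affine}
\theta_0(Y)\theta(X)-\theta_0(X)\theta(Y)=c(u_0).
\end{equation}
The Gram form is $2t\kappa\theta+Q_\tau$. Here $Q_\tau$ runs through all real forms in the complex span of $\kappa^2-\mu_+^2$ and $\kappa^2-\mu_-^2$, which is the span of $3\kappa^2-4\nu^2$ and $\kappa\nu$.

If $\nu$ is imaginary, then $3\kappa^2-4\nu^2$ is definite. Let $\nu$ be real. For $\theta\notin\bR\nu$ we obtain all quadratic forms on $\qf$, and for $\theta\in\bR\nu$ we obtain no definite one. So a definite solution exists unless the line \eqref{eq:affine} is $\bR\nu$, that is, unless $\theta_0\in\bR\nu$ and $c(u_0)=0$.

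In this remaining case $[X,Y]\in\ker u_0=[\g,\uf]$, so we can change $X$ and $Y$ by elements of $\uf$ to make them commute. After rescaling $\eta$, the basis $(\mu_+,\mu_-,u_+,u_-,u_\kappa,\eta,u_0)$ has the structure equations of $\ef_2$. Conversely, $\ef_2$ is of this form, and by Subsection \ref{sub:Lie} it has only one admissible line. The theorem now follows from Proposition \ref{pr:red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:six}]
Here $\nf=\ker\alpha$ and $B$ is nilpotent. Since $X\notin\nf$,
\begin{equation}\label{eq:nonnil}
\text{if $\epsilon=a=0$, then $A$ is not nilpotent.}
\end{equation}

Assume (b) and let $\Psi$ be the Hodge dual. Then $\Psi|_\nf$ is closed and has length three, and $X.(\Psi|_\nf)=d_\nf((X\hook\Psi)|_\nf)$. This is (c). Assume (c), say $X.\Phi=d_\nf\rho$ with $\Phi$ closed and of length three. Then $\Phi+\alpha\wedge\rho$ is closed on $\g$, and (d) follows from \eqref{eq:nonzero}, Proposition \ref{pr:red} and Lemma \ref{le:25}(a). By Theorem \ref{th:split}, (a) implies (b) once we know that $\ef_0$ and $\ef_1$ satisfy (b). We check this below.

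Now assume (d), and fix a solution $(\omega_1,\omega_2)$ with $\omega_2$ non-null. We go through the Jordan types of $B$ on $U$ and show that a definite solution exists unless $\g$ is $\ef_0$ or $\ef_1$. In a Jordan basis $u_1,\ldots,u_4$ we list only the non-zero values of $B$, and we write $u_{rs}=u_r\wedge u_s$. By \eqref{eq:Jacobi}, $A$ preserves the kernels and images of the powers of $B$, and $B$ raises the eigenvalues of $A$ by $\epsilon$. Moreover, the class of $f_2$ in $U/BU$ is zero or an eigenvector with eigenvalue $a+\epsilon$.

\emph{Type $(4)$: $Bu_r=u_{r+1}$ for $r\le3$.} The vectors $u_{14}+u_{23}\in BE$ and $u_{14}-u_{23}\in K$ are non-null. The eigenvalues of $A$ are $\pm\frac12\epsilon,\pm\frac32\epsilon$, and the one on $\ker B$ is $\frac32\epsilon$. If $N\ne\{0\}$, then $\epsilon=0$ and $A$ is nilpotent, so $a\ne0$ and $f_2\in BU$. Thus $K'=K$ in any case, and Lemma \ref{le:dev}(d) applies.

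\emph{Type $(2,2)$: $Bu_1=u_3$, $Bu_2=u_4$.} The vectors $u_{14}-u_{23}\in BE$ and $u_{14}+u_{23}\in K$ are non-null. The trace of $A$ on $\ker B$ is $\epsilon$. So the null vector $u_{34}\in K'$ has eigenvalue $\epsilon$, and Lemma \ref{le:dev}(c) applies if $a\ne\epsilon$. Let $a=\epsilon$. If $N\ne\{0\}$, then $A$ has the eigenvalues $-\epsilon,2\epsilon$ on $\ker B$ and $-2\epsilon,\epsilon$ on $U/BU$. By \eqref{eq:nonnil} we get $\epsilon=1$, and $a+\epsilon=2$ forces $f_2\in BU$. So again $K'=K$, and Lemma \ref{le:dev}(d) applies.

\emph{Type $(3,1)$: $Bu_1=u_2$, $Bu_2=u_3$.} The vector $u_{13}+u_{24}\in BE$ is non-null. For some $p\in\bR$, the eigenvalues of $A$ on $U/\ker B^2$, $BU/B^2U$, $B^2U$ and $\ker B/B^2U$ are $p-\epsilon$, $p$, $p+\epsilon$ and $-3p$. The null vectors $u_{23},u_{34}\in K$ are eigenvectors with eigenvalues $\epsilon+2p$ and $\epsilon-2p$. Since $u_{34}\in K'$, Lemma \ref{le:dev}(c) allows us to assume $a=\epsilon-2p$.

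If $u_{23}\notin K'$, then $N\not\subseteq B^2U$ and $f_2\notin\ker B^2$. This gives $-3p=-\epsilon$ and $p-\epsilon=a+\epsilon$, hence $p=0$. So for $p\ne0$, Lemma \ref{le:dev}(c) applies to $u_{23}$.

Let $p=0$. Then $a=\epsilon=1$ by \eqref{eq:nonnil}, and we can choose the Jordan basis so that $A=\mathrm{diag}(-1,0,1,0)$. As $2$ is not an eigenvalue, $f_2\in BU$, and a change of $\eta$ makes $f_2=0$. Then $f_1\in\ker B$. Adding a multiple of $u_4$ to $\eta$ and rescaling, we get $f_1=\delta u_3$ with $\delta\in\{0,1\}$. No non-zero element of $\uf^*$ is annihilated by both $X+1$ and $Y$. Hence $\uf=(\ad(X)-1)\uf+[Y,\uf]$, and we can change $X$ and $Y$ by elements of $\uf$ so that $[X,Y]=Y$. The basis $(\alpha,\beta,u_1,u_2,u_3,\eta,u_4)$ now has the structure equations of $\ef_\delta$.

Conversely, $\ef_\delta$ has only this admissible line by Subsection \ref{sub:Lie}. We have $N=\{0\}$, and \eqref{eq:S} reads $A\omega_2=B\omega_1$. The eigenspaces of $A$ on $E$ for $-1$, $0$ and $1$ are $\spa{u_{12},u_{14}}$, $\spa{u_{13},u_{24}}$ and $\spa{u_{23},u_{34}}$, and $B$ maps the first injectively to the second. So $\omega_1$ and $\omega_2$ lie in the sum of the last two. This sum has signature $(1,1)$ modulo its radical, so $\ef_\delta$ has no cocalibrated $\G_2$-structure. On the other hand,
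\[
\omega_1=u_{13}-u_{24},\qquad\omega_2=u_{13}+u_{24}+u_{23}-u_{34}
\]
is a solution consisting of orthogonal vectors of opposite signs. By Lemma \ref{le:25}(a) and (c), $\ef_\delta$ satisfies (b).

\emph{Type $(2,1,1)$: $Bu_1=u_4$.} Put $s=a-\epsilon$ and $T=BE=\spa{u_{24},u_{34}}$. Then $K=T\oplus\spa{u_{14},u_{23}}$ has radical $T$, and $(A+s)\omega_2\in T$. Let $x_1$ be the eigenvalue of $A$ on $U/\ker B$, let $x_2,x_3$ be those on $\ker B/\bR u_4$, and let $x_4=x_1+\epsilon$ be the one on $u_4$. Note that
\begin{equation}\label{eq:T}
T\subseteq K'\quad\text{if $f_2\in\ker B$ or $N\subseteq\bR u_4$.}
\end{equation}

Suppose first that $\omega_2\in K$. Then $s\la\omega_2,\omega_2\ra=\la(A+s)\omega_2,\omega_2\ra=0$, so $a=\epsilon$. The map $A$ has a kernel on $K/T$, where its eigenvalues are $\pm(x_1+x_4)$. Hence $x_4=-x_1=\frac\epsilon2$ and $x_3=-x_2$. If $\epsilon=1$, then $x_1\ne a+\epsilon$, so $f_2\in\ker B$. If $\epsilon=0$, then $x_2\ne0$ by \eqref{eq:nonnil}, so $N\subseteq\bR u_4$. In both cases $T\subseteq K'$, and the eigenvalues $-\frac\epsilon2\pm x_2$ of $A-a$ on $T$ are not both zero. So Lemma \ref{le:dev}(b) applies.

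Suppose now that $\omega_2\notin K$. Then $-s$ is an eigenvalue of $A$ on $E/K$, say $s=-x_1-x_2$. By \eqref{eq:hom} we may add any element of $T$ to $\omega_2$. This gives $\la\omega_2,\omega_2\ra$ an arbitrary value and does not change $\la k,\omega_2\ra$ for $k\in K$. So Lemma \ref{le:dev}(a) applies if $K'$ contains a non-null vector. Assume therefore that $K'$ is isotropic.
\begin{itemize}
\item Let $f_2\in\ker B$. Since $K'\ne K$, we have $N\wedge f_2\not\subseteq T$. So $f_2$ and an element of $N$ give a basis of $\ker B/\bR u_4$, and $\{x_2,x_3\}=\{-\epsilon,s+2\epsilon\}$. From $\tr A=0$ we get $2s=\epsilon-x_2+x_3$, so $s=4\epsilon$ or $s=-\frac23\epsilon$.
\item Let $f_2\notin\ker B$, so that $x_1=s+2\epsilon$. If $u_4\notin N$, then $k\mapsto\la\,\cdot\wedge f_2,k\ra$ maps $T$ onto $N^*$. Then $K=K'+T$, and $K'$ is not isotropic. So $u_4\in N$ and $x_4=-\epsilon$. This gives $s=-4\epsilon$ and $(x_1,x_2,x_3)=(-2\epsilon,6\epsilon,-3\epsilon)$.
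\end{itemize}
In both cases $\epsilon=0$ would force $a$ and all $x_r$ to vanish. By \eqref{eq:nonnil} we have $\epsilon=1$, and so $s\ne0$. In the second case it follows that $N=\bR u_4$. Hence $T\subseteq K'$ in both cases by \eqref{eq:T}. The vector $k=B\omega_2\in T$ is non-zero, null and orthogonal to $\omega_2$. Since $B^2=0$ on $E$,
\[
(A-a)k=B(A-s)\omega_2=B^2\omega_1-2sk=-2sk\ne0 ,
\]
and Lemma \ref{le:dev}(b) applies.

\emph{Type $(1,1,1,1)$: $B=0$.} From $(A+a-\epsilon)\omega_2=0$ we get $a=\epsilon$ and $A\omega_2=0$ as before. So $A$ lies in a symplectic Lie algebra, and its eigenvalues come in pairs $\pm x$. We claim that $\dim(N\wedge f_2)\le1$. Let $f_2\ne0$. If $\epsilon=1$, then $\pm2$ are eigenvalues, so $\dim N\le1$. If $\epsilon=0$, then $f_2\in N=\ker A$, and $\dim N\le2$ by \eqref{eq:nonnil}. This proves the claim.

Thus $K'$ contains the orthogonal complement of a null vector, and hence a subspace of signature $(2,2)$. In it we choose a definite plane with the sign of $\omega_2$, and in this plane a vector $k\ne0$ orthogonal to $\omega_2$. Then Lemma \ref{le:dev}(a) applies.
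\end{proof}

We close with two more explicit forms of the criteria. For a diagonal action, condition (i) of Theorem \ref{th:five} is automatic and (ii) is a statement about points in the plane.

\begin{corollary}\label{co:diag}
Let $\g=\bR^2\ltimes\bR^5$, where $\bR^2$ acts diagonally with weights $\lambda_1,\ldots,\lambda_5$ spanning $(\bR^2)^*$. Then $\g$ has a cocalibrated $\G_2$-structure if and only if, after renumbering, $\lambda_1+\cdots+\lambda_4=0$ and the points $\mu_r=\lambda_r+\lambda_4$, $r=1,2,3$, satisfy one of the following conditions:
\begin{enumerate}
\item[(a)] $\mu_r\wedge\lambda_5=0$ for some $r$.
\item[(b)] No ellipse or pair of parallel lines symmetric about the origin passes through $\mu_1,\mu_2,\mu_3$ and $\lambda_5$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{co:six}
Let $\g$ be as in Theorem \ref{th:six}. If (a)--(d) hold, then some admissible line satisfies one of the following conditions on $U$:
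\begin{enumerate}
\item[(1)] $B$ has rank at least two.
\item[(2)] $B$ has rank one, $a=\epsilon$, and $A$ acts on $BU$ by $\frac\epsilon2$.
\item[(3)] $B$ has rank one, and for some $t\in\bR$ there is an $(A+tB)$-invariant plane in $U$ which is not $B$-invariant and on which $A+tB$ has trace $\epsilon-a$.
\item[(4)] $B=0$, $a=\epsilon$, and $A$ is conjugate to an element of $\mathfrak{sp}(4,\bR)$.
\end{enumerate}
Conversely, let an admissible line satisfy one of (1)--(4). If $N=\{0\}$, then (a)--(d) hold. In general they hold after changing $[X,Y]$ by a suitable element of $\uf$.
\end{corollary}
\begin{proof}
The second equation in \eqref{eq:S} is empty if $N=\{0\}$, and it can always be met by changing $c$. So it suffices to show that (1)--(4) describe when there is a non-null $\omega_2$ with $(A+s)\omega_2\in BE$, where $s=a-\epsilon$. The preceding proof shows this if $B$ does not have rank one. In rank one it shows that $\omega_2\in K$ requires (2). Conversely, (2) gives $AK\subseteq T$, so any non-null $\omega_2\in K$ will do.

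Finally, let $\omega_2\notin K$ and $(A+s)\omega_2\in T$. Adding elements of $T$ preserves these properties and makes $\omega_2$ null or non-null as we wish. If $\omega_2$ is null, it spans $\L^2\Pi$ for a plane $\Pi$ which is not $B$-invariant, and $(A+s)\omega_2\in T\cap\omega_2^\perp=\bR B\omega_2$. This is (3). Conversely, a plane as in (3) yields such a null $\omega_2$.
\end{proof}

\end{document}
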